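\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbN}{\mathbb{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On poles of maximal order in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

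\begin{document}

\begin{abstract}
We prove Veys' conjecture on poles of maximal order over fields of characteristic $p>0$, in every dimension. The underlying statement about divisors is established without the Minimal Model Program and without resolution of singularities. We also extend the theorem of Nicaise and Xu on weight functions of Calabi--Yau degenerations to residue characteristic $p$, for all faces in equal characteristic and for tame faces in mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of a function $f$ in $n$ variables are measured by its local zeta functions (see \cite{Igu00,DL92}). Each divisor on a log resolution of $f$ gives a candidate pole $-\nu/N$, where $N$ is the order of $f$ along the divisor and $\nu$ is its log discrepancy. A pole has order at most $n$, and order $n$ can occur only if $n$ divisors with the same ratio $\nu/N$ pass through one point.

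Veys conjectured that a pole of order $n$ must be the negative of the log canonical threshold (see \cite{LV99}). In characteristic zero, Laeremans and Veys showed that such a pole has the form $-1/N$ and verified the conjecture for non-degenerate polynomials. The general case was settled by Nicaise and Xu \cite{NX16}, who run a relative Minimal Model Program on the resolution. In positive characteristic this program has been established only in low dimensions (see \cite{HX15,Bir16}, and \cite[Section 2]{BWX26} for the current state for threefolds), and we know of no earlier treatment of the conjecture there.

In this article we prove the conjecture in every dimension and every characteristic $p>0$. It follows from a statement about a single point of a single birational model.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth variety of dimension $n$ over a field $K$ of characteristic $p>0$, and let $f$ be a non-zero regular function on $X$. Let $\pi\colon Y\to X$ be a birational morphism, and let $y\in Y$ be a smooth $K$-rational point with local coordinates $y_1,\ldots,y_n$ such that
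\[
f\circ\pi=u\prod y_i^{N_i},\qquad \Jac(\pi)=u'\prod y_i^{\nu_i-1},
\]
where $u,u'$ are units at $y$ and $N_i>0$. If all the ratios $\nu_i/N_i$ are equal to the same number $c$, then $c=\lct_{\pi(y)}(f)$, and $c=1/N$ for an integer $N$.
\end{theorem}

\begin{corollary}[Veys' conjecture, cf.\ \cite{NX16}]\label{cor:igusa}
Let $K$ be a non-archimedean local field of characteristic $p>0$, and let $f\in K[x_1,\ldots,x_n]$ be a non-zero polynomial with $f(0)=0$ which admits a log resolution. Let $U\subseteq K^n$ be a sufficiently small compact open neighbourhood of $0$. If $s_0$ is a pole of order $n$ of
\[
Z(s)=\int_U|f(x)|^s\,|dx|,
\]
then $\operatorname{Re}(s_0)=-\lct_0(f)=-1/N$ for an integer $N$, and no pole of $Z(s)$ has larger real part.
\end{corollary}

The resolution is needed only to continue $Z(s)$ meromorphically and to list its candidate poles. It exists when $n\leq 3$ by \cite{CJS20}.

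The two assertions of Theorem \ref{thm:main} are special cases of results on singular varieties. Let $(X,\Delta)$ be a pair, let $\pi\colon Y\to X$ be a birational morphism from a normal variety, and write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. A smooth closed point $y\in Y$ is a \emph{corner} of $(X,\Delta)$ if $\Delta_Y=\sum_{i=1}^n\{y_i=0\}$ near $y$ for some local coordinates $y_1,\ldots,y_n$, where $n=\dim X$. Nothing is required of $\Delta_Y$ away from $y$.

\begin{theorem}[Corners force log canonicity]\label{thm:lc}
Let $(X,\Delta)$ be a pair over an algebraically closed field of characteristic $p>0$ which has a corner lying over $x\in X$. Then $(X,\Delta)$ is log canonical at $x$. If the index of $K_X+\Delta$ is prime to $p$, then $(X,\Delta)$ is sharply F-pure at $x$.
\end{theorem}

\begin{theorem}[Coprimality of log discrepancies, cf.\ \cite{LV99}]\label{thm:coprime}
Let $X$ be a normal variety over an algebraically closed field of characteristic $p>0$ such that $K_X$ is Cartier, and let $Y\to X$ be a birational morphism. Suppose that $K_{Y/X}=\sum_{i=1}^n(\nu_i-1)\{y_i=0\}$ near a smooth closed point of $Y$ with local coordinates $y_1,\ldots,y_n$, and that $\sum\nu_i>0$. Then $\gcd(\nu_1,\ldots,\nu_n)=1$.
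\end{theorem}

Both proofs follow leading monomials at the given point through the Cartier operator. When the index is prime to $p$, this produces a Frobenius splitting. That case is a birational form of the residual normal crossing criterion of \cite{LMP98} and of Knutson's criterion \cite{Knu09} in terms of initial monomials, and it gives log canonicity by \cite{HW02}. When $p$ divides the index there need not be a splitting of this kind. We show instead that a divisor of negative log discrepancy would allow us to raise the order of a function along that divisor indefinitely, while keeping its leading monomial. This contradicts Izumi's theorem.

Nicaise and Xu also proved an analogue of Veys' conjecture for degenerations of Calabi--Yau varieties in residue characteristic zero, and our last result extends it. Let $V$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p>0$, uniformiser $\varpi$, and fraction field $K$. Let $X$ be a smooth projective geometrically connected variety of dimension $n\geq 1$ over $K$. A \emph{vertical divisor} is a component $E$ of the special fibre of a normal $V$-model $\mcY$ of $X$, and we set $N_E=\ord_E(\varpi)$. For a non-zero rational section $\omega$ of $\omega_X^{\otimes b}$, where $b\geq1$, put
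\[
\wt_\omega(E)=\frac{\ord_E(\omega)+b}{b\,N_E},
\]
the order being computed in $\omega_{\mcY/V}^{\otimes b}$. Up to the factor $b$, this is the weight function of \cite{MN15} (cf.\ \cite{KS06}).

\begin{theorem}\label{thm:weights}
With the above notation, assume that $\omega$ has no zeros on $X$. Let $y$ be a regular point of a model $\mcY$ at which the special fibre is a simple normal crossing divisor with $n+1$ components $E_0,\ldots,E_n$, and which does not lie on the closure of a pole of $\omega$ on $X$. If $K$ has characteristic zero, assume that some $N_{E_i}$ is prime to $p$.

If $\wt_\omega(E_0)=\cdots=\wt_\omega(E_n)=c$, then $\wt_\omega(E)\geq c$ for every vertical divisor $E$.
\end{theorem}

In mixed characteristic, Wronskians take the place of the Cartier operator. The condition on the multiplicities always holds for semistable models. We do not know whether it can be removed.

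Section 2 contains background on leading monomials, the Cartier operator, and Izumi's theorem. Theorems \ref{thm:main}, \ref{thm:lc} and \ref{thm:coprime} and Corollary \ref{cor:igusa} are proved in Section 3, and Theorem \ref{thm:weights} in Section 4. Section 5 lists some further consequences.

\section{Preliminaries}

We use the terminology of \cite{KM98}. A variety is an integral separated scheme of finite type over a field. A pair $(X,\Delta)$ consists of a normal variety and an effective $\mbQ$-divisor such that $K_X+\Delta$ is $\mbQ$-Cartier. We write $a(E)$ for the \emph{log} discrepancy of a divisor $E$ over $X$. The pair is log canonical at $x$ if $a(E)\geq0$ whenever the centre of $E$ contains $x$, and $\lct_x$ is defined accordingly.

The letter $k$ always denotes an algebraically closed field of characteristic $p>0$. We write $F$ for the function field of a variety over $k$, or of the variety $X$ in Theorem \ref{thm:weights}. A \emph{divisor of $F$} is a prime divisor on a normal model of $F$ of finite type over $k$ or $V$, respectively.

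\subsection{Leading monomials}

Let $y$ be a regular closed point with residue field $k$ on a model of $F$, and let $y_1,\ldots,y_n$ be a regular system of parameters at $y$. Order $\mbZ^n$ first by $|\gamma|=\sum\gamma_i$ and then lexicographically. For a non-zero $g\in\mcO_y$, let $v(g)$ be the least exponent occurring in the initial form of $g$ in $\operatorname{gr}\mcO_y=k[y_1,\ldots,y_n]$. This extends to a surjective valuation
\[
v\colon F^*\to\mbZ^n.
\]
We have $|v(g)|=\ord_y(g)$, where $\ord_y$ is the divisorial valuation obtained by blowing up $y$.

We shall need two standard properties of semigroups (cf.\ \cite{KK12}).

\begin{lemma}\label{lem:semigroup}
Let $S\subseteq\mbZ^n$ be a subsemigroup which generates $\mbZ^n$ as a group, and let $C$ be the convex cone spanned by $S$.
\begin{enumerate}
\item Every finite subset of $\mbZ^n$ has a translate contained in $S$.
\item If $\gamma,\nu\in\mbZ^n$ and $\gamma$ is interior to $C$, then $q\gamma-\nu\in S$ for all integers $q\gg0$.
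\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write each element of the set as $s_i'-s_i''$ with $s_i',s_i''\in S$, and translate by $\sum s_i''$.

For (2), choose $s_1,\ldots,s_t\in S$ generating $\mbZ^n$. Since $\gamma-\epsilon\sum s_i\in C$ for a small rational $\epsilon>0$, we can enlarge this list so that $d\gamma=\sum n_is_i$ for positive integers $d$ and $n_i$. Write $q=jd+r$ with $0\leq r<d$, and express each of the finitely many vectors $r\gamma-\nu$ as an integral combination of the $s_i$. For $j\gg0$ we obtain an expression for $q\gamma-\nu$ with positive coefficients.
\end{proof}

\subsection{The Cartier operator}\label{ss:cartier}

In this subsection $F$ has characteristic $p$. Then $F$ and the local rings of its models are F-finite. By Kunz's theorem, a regular system of parameters of an F-finite regular local ring, together with lifts of a $p$-basis of its residue field, is a $p$-basis of the ring. In particular, $y_1,\ldots,y_n$ is a $p$-basis of $F$.

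Let $\omega_F=\bigwedge^n\Omega_F$, where $\Omega_F$ is the module of absolute differentials. For a $p$-basis $t_1,\ldots,t_n$ we write $\dlog t=\dlog t_1\wedge\cdots\wedge\dlog t_n$. Given $m\in\mbZ$, a non-zero $\Xi\in\omega_F^{\otimes m}$, and a divisor $E$ of $F$, set
\[
a_E(\Xi)=\ord_E(\Xi)+m,\qquad v(\Xi)=v\big(\Xi/(\dlog y)^m\big).
\]
Both functions are additive on tensor products.

For $q=p^e$, the iterated Cartier operator $\Tr^e\colon\omega_F\to\omega_F$ is given by
\begin{equation}\label{eq:cartier}
\Tr^e\Big(\sum_{0\leq\gamma_i<q}g_\gamma^q\,t^\gamma\,\dlog t\Big)=g_0\,\dlog t.
\end{equation}
It does not depend on the choice of the $p$-basis $t$ (cf.\ \cite[Section 1.3]{BK05}).

\begin{lemma}\label{lem:cartier}
Let $\eta\in\omega_F$ be non-zero.
\begin{enumerate}
\item If $v(\eta)\in q\mbZ^n$, then $\Tr^e\eta\neq0$ and $v(\Tr^e\eta)=v(\eta)/q$.
\item We have $a_E(\Tr^e\eta)\geq a_E(\eta)/q$ for every divisor $E$ of $F$. In particular, if $\eta$ is regular along $E$, then so is $\Tr^e\eta$.
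\end{enumerate}
\end{lemma}
\begin{proof}
For (1), expand $\eta$ as in (\ref{eq:cartier}) with $t=y$. The values $v(g_\gamma^qy^\gamma)$ are distinct modulo $q$. Hence $v(\eta)$ is the least of them, and it comes from $\gamma=0$.

For (2), take $t_1$ to be a uniformiser of $\mcO_E$ and $t_2,\ldots,t_n$ to be lifts of a $p$-basis of its residue field. Then $a_E(g\dlog t)=\ord_E(g)$, and so
\[
a_E(\eta)=\min_\gamma\big(q\ord_E(g_\gamma)+\gamma_1\big)\leq q\ord_E(g_0).
\]
Finally, $\eta$ is regular along $E$ if and only if the integer $a_E(\eta)$ is positive.
\end{proof}

\subsection{Comparison of divisorial valuations}

We use Izumi's theorem in the following form.

\begin{theorem}[{\cite{Ree89}, \cite[Theorem 1.2]{HS01}}]\label{thm:izumi}
Let $R$ be a normal excellent local domain, and let $w,w'$ be divisorial valuations centred at its maximal ideal. Then there is a constant $C$ such that $w(g)\leq Cw'(g)$ for all non-zero $g\in R$.
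\end{theorem}

The next lemma allows us to apply it to the study of log canonicity.

\begin{lemma}\label{lem:centre}
If a pair $(X,\Delta)$ over $k$ is not log canonical at a closed point $x$, then there is a divisor $E$ with centre $x$ such that $a(E)<0$.
\end{lemma}
\begin{proof}
Suppose that $a(E)<0$ and that the centre of $E$ strictly contains $x$. Choose a normal proper birational model $Z\to X$ containing $E$ on which the preimage of $x$ is the support of a Cartier divisor $D$. Localise $Z$ at a generic point of $E\cap D$. The resulting scheme is excellent of dimension two, so by \cite{Lip78} it has a resolution on which $E$, the preimage of $D$, and the crepant pullback of $\Delta$ have simple normal crossings.

The strict transform of $E$ meets a component $D'$ of the preimage of $D$. Blow up a point of their intersection, and then repeatedly blow up the intersection of $E$ with the new exceptional curve. The $j$-th divisor so obtained has centre $x$ and log discrepancy $a(D')+j\,a(E)$, which is negative for $j\gg0$.
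\end{proof}

For degenerations we need a graded version. Throughout, $H^0(X,dH)$ is regarded as a subspace of $F$.

\begin{lemma}\label{lem:graded}
Let $X$ be as in Theorem \ref{thm:weights}, let $H$ be a very ample divisor on $X$, and let $E,E'$ be vertical divisors. Then there is a constant $C$ such that
\[
\Big|\frac{\ord_E(h)}{N_E}-\frac{\ord_{E'}(h)}{N_{E'}}\Big|\leq Cd
\]
for all $d\geq1$ and all non-zero $h\in H^0(X,dH)$.
\end{lemma}
\begin{proof}
Extend $H$ to an ample Cartier divisor $\mathcal H$ on a normal projective model $\mathcal X$, and let
\[
A=\bigoplus_{d\geq0}H^0(\mathcal X,d\mathcal H)\,T^d\subseteq F[T].
\]
This is a normal finitely generated $V$-algebra with $A_0=V$. For a vertical divisor $D$ and an integer $\lambda\gg0$, the formula $\sum h_dT^d\mapsto\min(\ord_D(h_d)+\lambda d)$ defines a divisorial valuation centred at the maximal ideal $(\varpi,A_{>0})$. Fix $\lambda$ which works for $E$, $E'$, and the components of the special fibre of $\mathcal X$.

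The expression to be estimated does not change when $h$ is multiplied by a power of $\varpi$, so we may assume that $hT^d\in A_d\setminus\varpi A_d$. Then $\ord_D(h)+d\ord_D(\mathcal H)<N_D$ for some component $D$ of the special fibre of $\mathcal X$. There are finitely many such components, so Theorem \ref{thm:izumi} gives
\[
0\leq\ord_E(h)+\lambda d\leq C'd
\]
with $C'$ independent of $h$ and $d$. The same holds for $E'$, and the lemma follows.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

Throughout this section $F$ has characteristic $p$, and we keep the notation of Subsection \ref{ss:cartier}.

\subsection{Log canonicity}

The following proposition is used both for singularities and for degenerations.

\begin{proposition}\label{prop:key}
Let $X$ be either the spectrum of a local ring of a normal $k$-variety with function field $F$, or a smooth $K$-variety with function field $F$. Let $\Omega\in\omega_F^{\otimes b}$, where $b\geq1$, be a non-zero form such that $v(\Omega)=0$ and $\ord_P(\Omega)\leq0$ for every prime divisor $P\subset X$.

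Then there is an effective divisor $H$ on $X$ with the following property. For every divisor $E$ of $F$ with $a_E(\Omega)<0$, the function $\ord_E$ is not bounded above on
\[
\Sigma=\{h\in H^0(X,\mcO_X(H))\setminus\{0\}\mid v(h)=0\}.
\]
\end{proposition}
\begin{proof}
Set $\theta=\dlog y$, and choose $H\geq0$ such that $H-r\divi_X(\theta)\geq0$ for all $0\leq r<b$. Given $q=p^e$, write $q-1=bj+r$ with $0\leq r<b$, and define
\[
\Theta=\Omega^{-j}\theta^{-r}\in\omega_F^{\otimes(1-q)},\qquad
\varphi_q(g)=\Tr^e(g\,\Theta\,\theta^q)/\theta\quad\text{for }g\in F.
\]
Since $v(\Theta)=0$, Lemma \ref{lem:cartier} shows that
\begin{equation}\label{eq:value}
v(\varphi_q(g))=0\quad\text{whenever }v(g)=0,
\end{equation}
and that for every divisor $D$ of $F$
\begin{equation}\label{eq:order}
\ord_D(\varphi_q(g))\geq\frac{\ord_D(g)+a_D(\Theta)}{q}.
\end{equation}

Take $h\in\Sigma$ and set $h_q=\varphi_q(h^{q-1})$. We claim that $h_q\in\Sigma$. Indeed, $v(h_q)=0$ by (\ref{eq:value}). Let $P\subset X$ be a prime divisor, with coefficient $m_P$ in $H$. Then $\ord_P(\Theta)\geq-m_P$, and so (\ref{eq:order}) yields
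\[
\ord_P(h_q)\geq\frac{-(q-1)m_P-m_P+1-q}{q}>-m_P-1.
\]
As the left hand side is an integer, the claim follows.

On the other hand, (\ref{eq:order}) applied to $E$ gives
\[
\ord_E(h_q)\geq\frac{(q-1)\ord_E(h)-j\,a_E(\Omega)-r\,a_E(\theta)}{q}.
\]
The right hand side tends to $\ord_E(h)-a_E(\Omega)/b$ as $q\to\infty$. Hence $\ord_E(h_q)>\ord_E(h)$ for $q\gg0$. Thus the integer-valued function $\ord_E$ has no maximum on $\Sigma$, which is non-empty as it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Replace $X$ by $\Spec R$, where $R=\mcO_{X,x}$, and let $b$ be the index of $K_X+\Delta$ at $x$. There is a form $\Omega\in\omega_F^{\otimes b}$ with $\divi_X(\Omega)=-b\Delta$, and then $a_E(\Omega)=b\,a(E)$ for every divisor $E$ over $X$. At the corner $y$, the form $\Omega$ is a unit multiple of $(\dlog y)^b$, so $v(\Omega)=0$.

Suppose that $(X,\Delta)$ is not log canonical. By Lemma \ref{lem:centre} there is a divisor $E$ with centre $x$ such that $a_E(\Omega)<0$. Let $\Sigma$ be as in Proposition \ref{prop:key}, and choose a non-zero $g\in R$ with $g\Sigma\subseteq R$. Both $\ord_E$ and $\ord_y$ are centred at $x$, and $\ord_y$ vanishes on $\Sigma$. By Theorem \ref{thm:izumi},
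\[
\ord_E(gh)\leq C\ord_y(gh)=C\ord_y(g)\quad\text{for all }h\in\Sigma.
\]
This contradicts Proposition \ref{prop:key}.

If $p\nmid b$, choose $q>1$ such that $b\mid q-1$. In the notation of the proof of Proposition \ref{prop:key}, we have $\divi_X(\Theta)=(q-1)\Delta$. By (\ref{eq:order}), $\varphi_q$ is an $R$-linear map $F^e_*R((q-1)\Delta)\to R$, and $\varphi_q(1)$ is a unit by (\ref{eq:value}). Thus $(X,\Delta)$ is sharply F-pure at $x$.
\end{proof}

\subsection{Coprimality}

The usual proof of Theorem \ref{thm:coprime} for smooth $X$ is by induction along a sequence of smooth blow-ups. No such sequence is at our disposal, and we argue with the semigroup of leading monomials.

\begin{proof}[Proof of Theorem \ref{thm:coprime}]
Let $y\in Y$ be the given point, let $R$ be the local ring of its image in $X$, and let $\eta$ generate $\omega_R$. Then $v(\eta)=\nu=(\nu_1,\ldots,\nu_n)$. The semigroup $S=v(R\setminus\{0\})\subseteq\mbN^n$ generates $\mbZ^n$. Let $C$ be the convex cone spanned by $S$, and let $C^\circ$ be its interior. We claim that
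\begin{equation}\label{eq:saturation}
\gamma\in C^\circ\cap\mbZ^n\quad\Longrightarrow\quad\gamma-\nu\in S.
\end{equation}
By Lemma \ref{lem:semigroup}(2), for $q=p^e\gg0$ there is $g\in R$ with $v(g\eta)=q\gamma$. By Lemma \ref{lem:cartier} and the normality of $R$, we have $\Tr^e(g\eta)=g'\eta$ with $g'\in R$ and $v(g'\eta)=\gamma$. This proves the claim.

Suppose that $\nu=a\nu'$ with $a\geq2$ and $\nu'\in\mbZ^n$. For $\gamma\in C^\circ\cap\mbZ^n$, the point
\[
\gamma-\nu'=\Big(1-\frac1a\Big)\gamma+\frac1a(\gamma-\nu)
\]
lies in $C^\circ\cap\mbZ^n$ by (\ref{eq:saturation}) and convexity. Therefore $\gamma-j\nu'\in C$ for every $j\geq0$. This is impossible, since $|\nu'|>0$ and $C$ lies in the positive orthant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:igusa}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $x=\pi(y)$ and $\Delta=c\divi(f)$. We may assume that $Y$ is smooth. Both $X$ and $Y$ have a rational point, so they remain integral over the algebraic closure $\overline K$.

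By Theorem \ref{thm:coprime} applied over $\overline K$, the integers $\nu_i$ are coprime. The numerator of $c$ divides all of them, so $c=1/N$. The divisor $\{y_1=0\}$ shows that $\lct_x(f)\leq c$. Near $y$ we have
\[
\Delta_Y=\sum(cN_i-\nu_i+1)\{y_i=0\}=\sum\{y_i=0\}.
\]
Thus $y$ is a corner, and $(X_{\overline K},\Delta_{\overline K})$ is log canonical at $x$ by Theorem \ref{thm:lc}.

It remains to descend this to $K$. Let $Z\to X$ be a birational morphism from a regular variety, and let $E\subset Z$ be a prime divisor whose centre contains $x$. The variety $Z_{\overline K}$ is Gorenstein. If $Z'$ is its normalisation, then $\Delta_{Z'}$ is the sum of the pullback of $\Delta_Z$ and the conductor, which is effective. Let $E'\subset Z'$ be a prime divisor over $E$. Its centre contains $x$, because $X_{\overline K}\to X$ is integral and $x$ has only one preimage. Hence $E'$ has coefficient at most one in $\Delta_{Z'}$, and so $E$ has coefficient at most one in $\Delta_Z$. We conclude that $\lct_x(f)\geq c$.
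\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:igusa}]
Let $\pi\colon Y\to\mathbb A^n_K$ be a log resolution. Let $E_i$ be the components of the union of the exceptional locus and $\divi(f\circ\pi)$, with numerical data $(N_i,\nu_i)$. Only finitely many points of $Y$ lie on $n$ components. Take $U$ so small that it avoids the images of these points other than $0$, as well as every $\pi(E_i)$ which does not contain $0$.

The regular variety $Y$ is smooth at each rational point, and the equations of the $E_i$ through such a point are part of a system of local coordinates. Igusa's computation (cf.\ \cite[Section 8.2]{Igu00}) therefore applies. The compact manifold $\pi^{-1}(U)\subseteq Y(K)$ is a finite disjoint union of cubes in such charts, on which the absolute values of the units in $f\circ\pi$ and $\Jac(\pi)$ are constant. Each cube contributes to $Z(s)$ an entire function times a product of at most $n$ factors
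\[
\big(1-\kappa^{-N_is-\nu_i}\big)^{-1},
\]
indexed by the components through the centre of its chart. Here $\kappa$ is the cardinality of the residue field.

By the choice of $U$, every pole has real part at most $-\lct_0(f)$. A pole $s_0$ of order $n$ requires a point $y\in Y(K)$ over $U$ which lies on $n$ components, all satisfying $\nu_i/N_i=-\operatorname{Re}(s_0)$. Then $\pi(y)=0$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Weight functions of degenerations}

In this section we prove Theorem \ref{thm:weights}. For a vertical divisor $E$ and a non-zero rational section $\Xi$ of $\omega_X^{\otimes m}$, set
\[
a^{\log}_E(\Xi)=\ord_E(\Xi)+m(1-N_E).
\]
Replacing $\omega$ by a tensor power, we may assume that $bc\in\mbZ$. The form $\Omega=\varpi^{b(1-c)}\omega$ has no zeros on $X$, and
\begin{equation}\label{eq:normalised}
a^{\log}_E(\Omega)=bN_E(\wt_\omega(E)-c).
\end{equation}
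We must show that this number is never negative. By assumption, $\Omega$ generates the $b$-th power of $\omega_{\mcY/V}(\sum E_i-\divi\varpi)$ at $y$. Let $y_0,\ldots,y_n$ be local equations of $E_0,\ldots,E_n$, and let $v\colon F^*\to\mbZ^{n+1}$ be the associated valuation.

\subsection{Equal characteristic}

\begin{proof}[Proof of Theorem \ref{thm:weights} when $K$ has characteristic $p$]
The map $\eta\mapsto\eta\wedge d\varpi$ identifies $\omega_{\mcY/V}$ with $\det\Omega_{\mcY}$ on the regular locus of any model. Hence, if we identify relative and absolute forms by means of $\eta\mapsto\eta\wedge\dlog\varpi$, then $a_E^{\log}=a_E$ for vertical $E$, orders along prime divisors of $X$ are unchanged, and $v(\Omega)=0$.

Let $\Sigma$ be as in Proposition \ref{prop:key}. It is contained in the space of sections of some very ample divisor, and $\ord_y$ vanishes on it. By Lemma \ref{lem:graded}, $\ord_E$ is bounded on $\Sigma$ for every vertical $E$. Thus $a_E(\Omega)\geq0$ by Proposition \ref{prop:key}.
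\end{proof}

\subsection{Wronskians}

From now on $K$ has characteristic zero. We write $N_i=N_{E_i}$, and number the components so that $p\nmid N_0$. Fix $l\geq1$ and set
\[
r=\binom{n+l}{n},\qquad m=\binom{n+l}{n+1}=\frac{rl}{n+1}.
\]
The module of principal parts of order $l$ of $F/K$ has rank $r$, and its determinant is $(\bigwedge^n\Omega_{F/K})^{\otimes m}$. The \emph{Wronskian} of $h_1,\ldots,h_r\in F$ is the exterior product of their $l$-jets. In terms of any transcendence basis $z_1,\ldots,z_n$,
\[
W(h_1,\ldots,h_r)=\det\Big(\frac{1}{\alpha!}\frac{\partial^{\alpha}h_i}{\partial z^{\alpha}}\Big)_{|\alpha|\leq l,\ i\leq r}\,(dz_1\wedge\cdots\wedge dz_n)^{\otimes m}.
\]
The divided powers are what makes it well behaved in residue characteristic $p$, as in the theory of Weierstrass points (cf.\ \cite{SV86}). The Wronskian is $K$-multilinear, it is regular at the points of $X$ where the $h_i$ are regular, and $W(gh_1,\ldots,gh_r)=g^rW(h_1,\ldots,h_r)$ for $g\in F$.

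The next two lemmas play the role of the two parts of Lemma \ref{lem:cartier}. We view $\mbN^n$ as the subset of $\mbZ^{n+1}$ on which the coordinate with index $0$ vanishes.

\begin{lemma}\label{lem:leading}
Let $h_\beta\in F$, for $\beta\in\mbN^n$ with $|\beta|\leq l$, satisfy $v(h_\beta)=s+\beta$ for a fixed $s\in\mbZ^{n+1}$. Then their Wronskian $W$ is non-zero, and
\[
v(W^b/\Omega^m)=b\sum_\beta v(h_\beta).
\]
\end{lemma}
\begin{proof}
Write $\varpi=u\prod y_i^{N_i}$ with $u$ a unit. The ring $\mcO_y$ is unramified over $V[y_0,\ldots,y_n]$, so it is the hypersurface $\varphi=\varpi-u\prod y_i^{N_i}=0$ in an essentially \'etale algebra over the polynomial ring, where $u$ also denotes a lift. Since $p\nmid N_0$, the element $y_0\,\partial\varphi/\partial y_0$ is a unit multiple of $\varpi$ in $\mcO_y$. By adjunction,
\[
\theta=\dlog y_1\wedge\cdots\wedge\dlog y_n
\]
generates $\omega_{\mcY/V}(\sum E_i-\divi\varpi)$ at $y$. Hence $\Omega/\theta^b$ is a unit at $y$, and it suffices to show that $v(W/\theta^m)=\sum v(h_\beta)$. Multiplying the $h_\beta$ by a common factor, we may assume that they lie in $\mcO_y$.

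The unit $u$ has an $N_0$-th root in $\widehat\mcO_y$. Absorbing it into $y_0$ does not change $v$, and gives $\widehat\mcO_y=V[[y_0,\ldots,y_n]]/(\varpi-\prod y_i^{N_i})$. Define a continuous $V$-algebra homomorphism
\[
\tau=\sum_\alpha\tau_\alpha\xi^\alpha\colon\widehat\mcO_y\to\widehat\mcO_y[\xi_1,\ldots,\xi_n]/(\xi)^{l+1}
\]
by $y_i\mapsto y_i(1+\xi_i)$ for $i\geq1$, and $y_0\mapsto y_0\prod_{i\geq1}(1+\xi_i)^{-N_i/N_0}$. This makes sense as $N_i/N_0\in\mbZ_p$. Since $F$ is \'etale over $K(y_1,\ldots,y_n)$, the restriction of $\tau$ to $\mcO_y$ is the Taylor expansion in these variables. Consequently $W/\theta^m=\det(\tau_\alpha(h_\beta))$.

For $\gamma\in\mbN^{n+1}$, set $\bar\gamma=(\gamma_i-\gamma_0N_i/N_0)_{i\geq1}\in\mbZ_p^n$. Then $\tau_\alpha(y^\gamma)=\binom{\bar\gamma}{\alpha}y^\gamma$. Expand $h_\beta$ as a series in the monomials $y^\gamma$ whose non-zero coefficients are units of $V$, and let $c_\beta$ be the leading coefficient. Then
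\[
\tau_\alpha(h_\beta)=\binom{\bar s+\beta}{\alpha}c_\beta\,y^{s+\beta}+(\text{terms of larger value}).
\]
By Vandermonde's identity, the matrix $\big(\binom{\bar s+\beta}{\alpha}\big)_{\alpha,\beta}$ is the product of the unitriangular matrices $\big(\binom{\bar s}{\alpha-\alpha'}\big)_{\alpha,\alpha'}$ and $\big(\binom{\beta}{\alpha'}\big)_{\alpha',\beta}$. Its determinant is $1$, and the lemma follows.
\end{proof}

No tameness is assumed in the second lemma.

\begin{lemma}\label{lem:wronskian}
For every vertical divisor $E$ and all non-zero $h_1,\ldots,h_r\in F$,
\[
a_E^{\log}\big(W(h_1,\ldots,h_r)\big)\geq\sum\ord_E(h_i).
\]
\end{lemma}
\begin{proof}
Let $t$ be a uniformiser of $\mcO_E$, and write $\varpi=ut^N$ with $N=N_E$. Let $x_1,\ldots,x_n\in\mcO_E$ lift a separating transcendence basis of the residue field over $k$. The map $V[x_1,\ldots,x_n,T]\to\mcO_E$ with $T\mapsto t$ is unramified. Thus $\mcO_E=P/(\varphi)$, where $P$ is local and essentially \'etale over the polynomial ring, and $\varphi=\varpi-\tilde uT^N$ for a lift $\tilde u$ of $u$. The relative canonical module is generated by the residue form $\rho=dx\wedge dT/d\varphi$. Hence $a_E^{\log}$ is the order with respect to the generator $t^{N-1}\rho$.

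Let $V'=V[\varpi']$ with $\varpi'^N=\varpi$, let $K'$ be its fraction field, and let $F'=F\otimes_KK'$. Let $P'$ be the base change of $P$ to $V'[x_1,\ldots,x_n,z]$ along $T\mapsto\varpi'z$. Then $\varphi=\varpi'^N\varphi'$, where $\varphi'=1-\tilde uz^N$. The image $\mcO'$ of $P'/(\varphi')$ in $F'$ is finite over $\mcO_E$, and $z$ is a unit in it. We have
\[
t^{N-1}\rho=z^{N-1}\rho',\quad\text{where }\rho'=dx\wedge dz/d\varphi',
\]
and $h_i/\varpi'^{\,\ord_E(h_i)}\in\mcO'$. Since $\mcO'\cap F=\mcO_E$, it is enough to show that the Wronskian $W$ of any elements $h_1,\ldots,h_r\in\mcO'$ lies in $\mcO'\rho'^{\,m}$.

Denote the variables $x_1,\ldots,x_n,z$ by $z_0,\ldots,z_n$, ordered so that $\lambda=\partial\varphi'/\partial z_0$ is non-zero in $F'$. Then $\rho'=\pm dz_1\wedge\cdots\wedge dz_n/\lambda$. Set $M_j=\mcO'[\xi_0,\ldots,\xi_n]/(\xi)^{j+1}$, and let $\tau\colon P'\to M_l$ be the Taylor expansion $z_i\mapsto z_i+\xi_i$, which exists by \'etaleness. As $\tau(\varphi')$ has no constant term, multiplication by it defines a map $M_{l-1}\to M_l$. Over $F'$ the cokernel of this map is the module of principal parts of $F'/K'$, with its standard basis $\mathcal B$ of monomials in $\xi_1,\ldots,\xi_n$. Note that $M_{l-1}$ has rank $m$ and $M_l$ has rank $m+r$.

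Extend this map to $M_{l-1}\oplus\mcO'^{\,r}\to M_l$ by sending the $i$-th basis vector of $\mcO'^{\,r}$ to $\tau(\tilde h_i)$, where $\tilde h_i\in P'$ lifts $h_i$. Let $D\in\mcO'$ be its determinant in the monomial bases. If the elements of $\mathcal B$ were used in place of the $\tau(\tilde h_i)$, the determinant would be $\pm\lambda^m$. Indeed, modulo the span of $\mathcal B$, multiplication by $\tau(\varphi')$ is a map $M_{l-1}\to\xi_0M_{l-1}$. It is triangular with diagonal entries $\lambda$ when the monomials are ordered by increasing degree and then by decreasing degree in $\xi_0$. It follows that
\[
W=\pm D\lambda^{-m}(dz_1\wedge\cdots\wedge dz_n)^m=\pm D\rho'^{\,m},
\]
as required.
\end{proof}

\subsection{Mixed characteristic}

Fix a very ample divisor $H$ on $X$. By a \emph{section} we mean a non-zero $h\in H^0(X,dH)$ together with its degree $d\geq1$, and we set $\bar v(h)=(d,v(h))\in\mbZ^{n+2}$. These vectors form a semigroup $\Gamma$. It generates $\mbZ^{n+2}$, since every element of $F^*$ is a quotient of two sections of the same degree. Let $e_1,\ldots,e_n\in\mbZ^{n+2}$ be the basis vectors corresponding to $y_1,\ldots,y_n$.

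The function $G$ in the following proof is the concave transform of \cite{BC11,WN14}.

\begin{lemma}\label{lem:concave}
For every vertical divisor $E$ there is a linear form $\Lambda$ on $\mbR^{n+2}$ with the following properties.
\begin{enumerate}
\item We have $\ord_E(h)\leq\Lambda(\bar v(h))$ for every section $h$.
\item For every $\epsilon>0$ there are an integer $a\geq1$ and sections $g_0,\ldots,g_n$ such that $\bar v(g_i)=\bar v(g_0)+ae_i$ for $i\geq1$, and $\ord_E(g_i)\geq\Lambda(\bar v(g_i))-\epsilon a$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the convex cone spanned by $\Gamma$. For $\gamma\in C$, let $G(\gamma)$ be the supremum of $\sum\lambda_i\ord_E(h_i)$ over all finite expressions $\gamma=\sum\lambda_i\bar v(h_i)$ with $\lambda_i\geq0$. By Lemma \ref{lem:graded} applied to $\ord_E$ and $\ord_y$, the order $\ord_E(h)$ is bounded above by a linear function of $\bar v(h)$. Thus $G$ is finite. It is also homogeneous and superadditive, hence concave.

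If $\gamma\neq0$ is rational, it suffices to use rational $\lambda_i$. Taking products of sections, we see that for every $\epsilon'>0$ and every sufficiently divisible $j$ there is a section $h$ such that
\begin{equation}\label{eq:approx}
\bar v(h)=j\gamma,\qquad\ord_E(h)\geq j(G(\gamma)-\epsilon').
\end{equation}

A finite concave function on an open convex set is differentiable almost everywhere \cite[Theorem 25.5]{Roc70}. Let $\Lambda$ be the differential of $G$ at an interior point $\gamma_0\in C$ where it exists. Homogeneity gives $G(\gamma_0)=\Lambda(\gamma_0)$. The inequality $G(\gamma_0+t\gamma)\geq G(\gamma_0)+tG(\gamma)$ for $t>0$ gives $G\leq\Lambda$ on $C$, which proves (1).

Take a small rational $t>0$ and a rational point $\gamma_1$ at distance at most $t$ from $\gamma_0$. By differentiability, the points $\gamma_1,\gamma_1+te_1,\ldots,\gamma_1+te_n$ lie in $C$, and $G\geq\Lambda-\epsilon t/2$ at each of them. Apply (\ref{eq:approx}) to these points with $\epsilon'=\epsilon t/2$ and a common $j$ for which $a=jt$ is an integer. This proves (2).
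\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights} when $K$ has characteristic zero]
Suppose that $a_E^{\log}(\Omega)=-b\delta$ with $\delta>0$. Apply Lemma \ref{lem:concave} with $\epsilon<\delta/(n+1)$. By Lemma \ref{lem:semigroup}(1), there are $\sigma\in\mbZ^{n+2}$ and sections $f_\rho$, for $\rho\in\{0,\ldots,a-1\}^n$, such that $\bar v(f_\rho)=\sigma+\sum\rho_ie_i$.

Let $l=ja$, where $j$ is a large integer. Write each $\beta\in\mbN^n$ with $|\beta|\leq l$ as $a\beta'+\rho$ with $\rho$ as above, so that $|\beta'|\leq j$, and set
\[
h_\beta=f_\rho\,g_0^{\,j-|\beta'|}\prod_{i=1}^ng_i^{\beta_i'}.
\]
Then $\bar v(h_\beta)=\sigma+j\bar v(g_0)+\sum\beta_ie_i$. In particular, all the $h_\beta$ have the same degree $d$. Moreover,
\begin{equation}\label{eq:loss}
\ord_E(h_\beta)\geq\Lambda(\bar v(h_\beta))-\epsilon l-C_0,
\end{equation}
where $C_0$ depends on the $f_\rho$ but not on $j$.

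Let $W$ be the Wronskian of the $h_\beta$. Its poles on $X$ are bounded by $rdH$, and $\Omega$ has no zeros on $X$. Hence $\Phi=W^b/\Omega^m$ is a section of degree $brd$, and
\[
\bar v(\Phi)=b\sum_\beta\bar v(h_\beta)
\]
by Lemma \ref{lem:leading}. Lemma \ref{lem:wronskian} and (\ref{eq:loss}) give
\begin{align*}
\ord_E(\Phi)&\geq b\sum_\beta\ord_E(h_\beta)+bm\delta\\
&\geq\Lambda(\bar v(\Phi))+br\Big(\frac{l\delta}{n+1}-\epsilon l-C_0\Big).
\end{align*}
For $j\gg0$ this contradicts Lemma \ref{lem:concave}(1). The theorem now follows from (\ref{eq:normalised}).
\end{proof}

\section{Other applications}

We first restate Theorem \ref{thm:weights} in the language of \cite{MN15}. The Kontsevich--Soibelman skeleton of $(X,\omega)$ is the closure of the set of divisorial points of minimal weight.

\begin{corollary}[cf.\ \cite{NX16}]
Let $X$ be a smooth projective geometrically connected variety of dimension $n$ over $K$ with a nowhere vanishing regular pluricanonical form $\omega$. Let $\sigma$ be an $n$-dimensional face of the skeleton of a simple normal crossing model of $X$. In mixed characteristic, assume that the multiplicities of the vertices of $\sigma$ are not all divisible by $p$. If $\wt_\omega$ is constant on $\sigma$, then $\sigma$ is contained in the Kontsevich--Soibelman skeleton.
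\end{corollary}
\begin{proof}
By Theorem \ref{thm:weights}, the value of $\wt_\omega$ on $\sigma$ is its minimum on divisorial points, and these points are dense in $\sigma$.
\end{proof}

Theorem \ref{thm:main} also extends to ideals, and it often determines the F-pure threshold.

\begin{corollary}
Theorem \ref{thm:main} remains true for a non-zero ideal $\mathfrak a\subseteq\mcO_X$ such that $\mathfrak a\,\mcO_{Y,y}=(\prod y_i^{N_i})$. If $K$ is algebraically closed and $p\nmid N$, then
\[
\fpt_x(\mathfrak a)=\lct_x(\mathfrak a)=1/N,\quad\text{where }x=\pi(y).
\]
\end{corollary}
\begin{proof}
Some $f\in\mathfrak a_x$ generates $\mathfrak a\,\mcO_{Y,y}$. By Theorem \ref{thm:main}, $c=1/N$ and $c=\lct_x(f)\leq\lct_x(\mathfrak a)$. The divisor $\{y_1=0\}$ gives the opposite inequality. If $p\nmid N$, then $c\leq\fpt_x(f)\leq\fpt_x(\mathfrak a)$ by Theorem \ref{thm:lc}, while $\fpt_x(\mathfrak a)\leq\lct_x(\mathfrak a)$ by \cite{HW02,TW04}.
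\end{proof}

\begin{remark}
Let $\pi$ be a log resolution of $f$ over $k$, with open strata $E_I^\circ$. Theorem \ref{thm:main} applies equally to the topological zeta function
\[
\sum_I\chi\big(E_I^\circ\cap\pi^{-1}(x)\big)\prod_{i\in I}\frac{1}{N_is+\nu_i}
\]
of \cite{DL92}, where $\chi$ is the $\ell$-adic Euler characteristic, and to its motivic counterpart. A pole of order $n$ needs a point over $x$ which lies on $n$ components with the same ratio $\nu_i/N_i$. It can therefore occur only at $s=-\lct_x(f)=-1/N$.
\end{remark}

\begin{thebibliography}{LMP98}

\bibitem[BWX26]{BWX26} F.~Bernasconi, J.~Witaszek, and Z.~Xu, \emph{Abundance for threefolds in characteristic $p>42$}, arXiv:2610.10439.

\bibitem[Bir16]{Bir16} C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 169--212.

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

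\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CJS20]{CJS20} V.~Cossart, U.~Jannsen, and S.~Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem[DL92]{DL92} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[HX15]{HX15} C.~Hacon and C.~Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015), 711--744.

\bibitem[HW02]{HW02} N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[HS01]{HS01} R.~H\"ubl and I.~Swanson, \emph{Discrete valuations centered on local domains}, J. Pure Appl. Algebra \textbf{161} (2001), 145--166.

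\bibitem[Igu00]{Igu00} J.-i.~Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. 14, 2000.

\bibitem[KK12]{KK12} K.~Kaveh and A.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[Knu09]{Knu09} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KS06]{KS06} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 321--385.

\bibitem[LV99]{LV99} A.~Laeremans and W.~Veys, \emph{On the poles of maximal order of the topological zeta function}, Bull. London Math. Soc. \textbf{31} (1999), 441--449.

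\bibitem[LMP98]{LMP98} V.~Lakshmibai, V.~B.~Mehta, and A.~J.~Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra \textbf{208} (1998), 101--128.

\bibitem[Lip78]{Lip78} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem[MN15]{MN15} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

\bibitem[NX16]{NX16} J.~Nicaise and C.~Xu, \emph{Poles of maximal order of motivic zeta functions}, Duke Math. J. \textbf{165} (2016), 217--243.

\bibitem[Ree89]{Ree89} D.~Rees, \emph{Izumi's theorem}, in Commutative algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 407--416.

\bibitem[Roc70]{Roc70} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[SV86]{SV86} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986), 1--19.

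\bibitem[TW04]{TW04} S.~Takagi and K.-i.~Watanabe, \emph{On F-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

\bibitem[WN14]{WN14} D.~Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1111--1161.

\end{thebibliography}

\end{document}
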